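\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\hSpan}{\mathrm{hSpan}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\lci}{\mathrm{lci}}
\newcommand{\fet}{\textup{f\'et}}
\newcommand{\et}{\textup{\'et}}
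\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\title{Norms Along Framed Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivic ring spectra have additive transfers along framed finite syntomic
morphisms, which may be ramified, while their norms are defined along finite
\'etale morphisms. We close this gap for algebraic cobordism, for $K$-theory,
and for every oriented theory over a perfect field that vanishes on smooth
varieties in the degrees $(2n+1,n)$. With the exponential characteristic
inverted, we prove that the Hilbert scheme of $d$ framed points in a smooth
affine variety has the same cohomology in the degrees $(2n,n)$ as the
configuration space of $d$ distinct points. It follows that every
characteristic class of \'etale covers, and every system of \'etale transfers
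on these cohomology groups, extends uniquely to framed covers. In particular,
the Tambara functor of such a normed spectrum has canonical norms along framed
covers. For $K_0$ we give a closed formula for the norms, valid integrally for
all rings that contain a field. We also show that neither the framing nor the
orientation can be dropped, and that these norms do not come from norm
functors on motivic spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ring-like structures of motivic homotopy theory have two kinds of
transfers, and these are indexed by different classes of maps. Additive
transfers exist along framed finite syntomic morphisms, and by the recognition
principle of \cite{EHKSY} they characterize motivic infinite loop spaces.
Multiplicative transfers, or \emph{norms}, were constructed by Bachmann and
Hoyois \cite{BH} along finite \'etale morphisms. Elmanto and Haugseng
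organized the \'etale norms and their distributivity into functors out of
bispans; they point out this mismatch, and ask for a theory that accommodates
framed transfers \cite[\S 1.5]{EH}. The problem of extending norms beyond
\'etale maps also appears in \cite[\S\S 1.1, 1.5]{BH}.

In this paper we construct norms along all framed covers on the cohomology
groups of the main oriented theories. We do this by proving that these
theories cannot tell framed covers from \'etale ones. We also give three
counterexamples that mark the limits of any such construction.

\subsection{\'Etale and framed covers}
Recall that a morphism is \emph{syntomic} if it is flat, locally of finite
presentation, and has local complete intersections as fibres. Its cotangent
complex is then perfect.

\begin{defn}
A \emph{framed cover} is a finite syntomic morphism $f\colon Y\to X$ whose
cotangent complex has class zero in $K_0(Y)$. An \emph{\'etale cover} is a
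finite \'etale morphism.
\end{defn}

Covers need not be surjective. In \cite{EHKSY} a trivialization of the
cotangent complex in $K$-theory is part of the data; we leave it out, because
our constructions do not depend on it. Besides the \'etale covers, examples
include
\begin{itemize}
\item $\Spec R[t]/(g)\to\Spec R$ for any monic polynomial $g$,
\item finite flat maps between smooth varieties with stably trivial tangent
bundles,
\item torsors under any finite group scheme over a field, such as $\mu_p$ or
$\alpha_p$ in characteristic $p$.
\end{itemize}
Every finite syntomic morphism is a framed cover locally on its target, so the
fibres can be arbitrary finite complete intersections.

Let $k$ be a perfect field of exponential characteristic $c$. We need a name
for the theories to which our results apply.

\begin{defn}\label{def:pure}
A motivic spectrum $E\in\SH(k)$ is \emph{pure} if
\begin{enumerate}[(a)]
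\item $c$ acts invertibly on $E$,
\item $E$ is a module over $\MGL$ in the homotopy category,
\item $E^{2n+1,n}(X)=0$ for all $X\in\Sm_k$ and $n\in\Z$.
\end{enumerate}
\end{defn}

The main examples are $\KGL[1/c]$ and $\MGL[1/c]$. In characteristic zero
their cohomology groups in the degrees $(2n,n)$ are $K_0(X)$ and the algebraic
cobordism groups $\Omega^n(X)$.

\subsection{Characteristic classes of covers}
For a smooth affine variety $U$, let $\Hilb^{\fr}_d(U)$ be the scheme of local
complete intersection subschemes $Y\subseteq U$ of degree $d$, together with
an isomorphism from $\Omega_U|_Y$ to the conormal bundle of $Y$. For
$U=\A^m$ these are the schemes from which the motivic sphere is built in
\cite{EHKSY}. An \'etale subscheme has a canonical such isomorphism, so there
is a map from the unordered configuration space $\Conf_d(U)$. Our main result,
which we prove over any smooth affine base, is the following:

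\begin{thm}\label{thm:introhilb}
If $E$ is pure and $U$ is smooth and affine, then
\[ E^{2n,n}(\Hilb^{\fr}_d(U))\longrightarrow E^{2n,n}(\Conf_d(U)) \]
is an isomorphism for all $d$ and $n$.
\end{thm}

This resembles the Barratt--Priddy--Quillen theorem, but it holds for each $d$
and each $U$, with no group completion or stabilization. From it we deduce a
general principle, stated precisely as Theorem~\ref{thm:char}: \emph{every
characteristic class of \'etale covers with values in a pure theory extends
uniquely to framed covers}. By uniqueness, every identity between such classes
extends as well. For example, a framed cover $f\colon Y\to X$ of degree $d$ of
a smooth variety in characteristic zero determines a map of $\lambda$-rings
\[ R(\Sigma_d)\longrightarrow K_0(X) \]
that takes the permutation representation to $f_*\OO_Y$, just as if $f$ had a
monodromy representation.

The closest earlier statement we know is the principle of Kazarian \cite{Kaz},
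proved by Ohmoto \cite{Ohm}, that the rational classes of the multisingularity
loci of a map are universal expressions in its Chern classes. This suggests
that such loci vanish rationally for a framed cover.
Theorem~\ref{thm:introhilb} concerns arbitrary classes supported on the
discriminant, and it includes the torsion, which is essential here because the
cohomology of $B\Sigma_d$ is torsion. Our proof is an induction on the number
of points in the support of a cycle. Inductions of this kind are used for
Hilbert schemes by Li \cite{Li}, Rennemo \cite{Ren} and Okounkov \cite{Oko}.
As in the work of Vakil and Wood on discriminants \cite{VW}, we exploit that
vanishing at given points is a linear condition on a section.

\subsection{Framed norms and distributivity}
Let $\hSpan_{\fr}$ be the category whose objects are those of $\Sm_k$, and
whose morphisms from $B$ to $X$ are the isomorphism classes of spans
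\[ B\xleftarrow{\ b\ }Y\xrightarrow{\ f\ }X \]
in which $f$ is a framed cover. The scheme $Y$ may be singular. Spans compose
by pullback, and $\hSpan_{\fet}$ denotes the subcategory where $f$ is \'etale.

\begin{thm}\label{thm:introspan}
Let $F\colon\hSpan_{\fet}\to\mathrm{Set}$ be a functor whose restriction to
$\Sm_k^{\mathrm{op}}$ is isomorphic to $E^{0,0}$ for a pure spectrum $E$. Then
$F$ has a unique extension to $\hSpan_{\fr}$. Every natural transformation
between two such functors is also natural on $\hSpan_{\fr}$.
\end{thm}

The transfers of $F$ are not assumed to be additive, so the theorem applies to
the norms of a pure normed spectrum. We obtain norms along framed covers that
are multiplicative, transitive, compatible with base change, and polynomial.
They satisfy the unique extension of the \'etale distributivity law
(Corollary~\ref{cor:tambara}). In characteristic zero this applies to the
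cobordism ring $\Omega^*$.

Shin \cite{Shin} has shown that \'etale norms are compatible with additive
framed transfers. In his work the norms are taken along \'etale maps, whereas
here it is the multiplicative direction that is ramified.

\subsection{Norms in algebraic $K$-theory}
On $K_0$ the \'etale norms were first constructed by Joukhovitski \cite{Jou},
after Fulton and MacPherson \cite{FM} had defined them on Chow groups. Their
extension can be written down. Put $\Sym_t(x)=\sum_n\Sym^n(x)t^n$, and let
$\Log$ be the inverse of the isomorphism
\[ \Exp\colon tK_0(X)[[t]]\longrightarrow 1+tK_0(X)[[t]],\qquad
\sum_n a_nt^n\longmapsto\prod_n\Sym_{t^n}(a_n), \]
familiar from the theory of power structures \cite{GLM}. For $f\colon Y\to X$
finite locally free of degree $d$ and $x\in K_0(Y)$, define
\begin{equation}\label{eq:norm}
N_f(x):=\text{the coefficient of $t^d$ in }\Exp\bigl(f_*\Log(1+tx)\bigr).
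\end{equation}
If the degree is only locally constant, we apply this on each piece of $X$
where it is constant. The maps $N_f$ commute with base change, and we will see
that they agree with tensor induction when $f$ is \'etale.

\begin{thm}\label{thm:introK}
Let $X$ be an affine scheme over a field of any characteristic, and let
$f\colon Y\to X$ be a framed cover of degree $d$. Then:
\begin{enumerate}[(i)]
\item the series $\Exp(f_*\Log(1+tx))$ is a polynomial of degree $\leq d$ in
$t$,
\item $N_f\colon K_0(Y)\to K_0(X)$ preserves products and the unit, and is a
polynomial map of degree $\leq d$,
\item $N_{fg}=N_fN_g$ for every framed cover $g\colon Z\to Y$,
\item $N_f[L]=[\mathrm{Nm}_fL]$ for every line bundle $L$ on $Y$.
\end{enumerate}
\end{thm}

Here nothing is inverted, $X$ may be singular, and $f$ may be wildly ramified
or inseparable.

\subsection{The limits of the theory}
One might hope to obtain these norms from a functor on motivic spectra, to do
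without the framing, or to treat all normed spectra. None of this is possible.

\begin{thm}\label{thm:intronogo}
Suppose that the characteristic of $k$ is not $2$.
\begin{enumerate}[(i)]
\item For the framed cover $f\colon\A^1\to\A^1$ given by $t\mapsto t^2$, no
symmetric monoidal functor $\SH(\A^1)\to\SH(\A^1)$ extends Weil restriction
along $f$.
\item The \'etale norms on $K_0$ and on $\MGL^{2*,*}$ have no multiplicative
extension to all finite syntomic morphisms that is compatible with base change.
\item The \'etale norms on the cohomology $\mathbf{1}^{0,0}$ of the sphere do
not extend to framed covers, even if they are allowed to depend on a
trivialization of the cotangent complex.
\end{enumerate}
\end{thm}

Part (ii) shows in particular that Ferrand's norm functor \cite{Fer}, which is
defined for all finite locally free maps, cannot induce multiplicative maps on
$K_0$ in general. The proof of (iii) uses a non-invertible element, so it does
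not conflict with Bachmann's results on the units of the Grothendieck--Witt
ring \cite{Bac}.

Our positive results concern cohomology groups, and so ordinary Tambara
functors. We do not prove that the framed norms lift to a homotopy coherent
structure on the spaces $\Omega^\infty E(X)$. We also do not know whether
Theorem~\ref{thm:introK} holds in mixed characteristic.

\subsection{Notation}
The following conventions are used throughout:
\begin{itemize}
\item $\Sm_k$ is the category of smooth separated $k$-schemes of finite type.
\item We abbreviate $E^{0,0}$ to $E^0$.
\item If a scheme $G$ carries a given finite syntomic cover, $G^{\et}$ is the
open subscheme over which this cover is \'etale.
\item A \emph{Jouanolou device} for $X$ is a torsor $\tilde X\to X$ under a
vector bundle, with $\tilde X$ affine. One exists if $X$ is regular, separated
and noetherian \cite[\S 4]{Wei}. It induces an isomorphism on $E$-cohomology,
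and every map from an affine scheme to $X$ lifts to $\tilde X$.
\item A map $N$ from a commutative monoid to an abelian group is
\emph{polynomial of degree $\leq d$} if
$\sum_{J}(-1)^{|J|}N(y+\sum_{j\in J}x_j)=0$ for all $y,x_0,\dots,x_d$, where
$J$ runs over the subsets of $\{0,\dots,d\}$.
\end{itemize}

\section{Hilbert schemes of framed points}

\subsection{Pure spectra and Borel--Moore homology}
We begin by isolating the few formal properties of pure spectra that the proof
of Theorem~\ref{thm:introhilb} uses.

\begin{ex}
For $X$ smooth we have $\KGL^{2n+1,n}(X)=K_{-1}(X)=0$, so $\KGL[1/c]$ is pure.
Motivic cohomology of $X$ vanishes in the degrees $(a,b)$ with $a>2b$, and the
spectral sequence of \cite[\S 8]{Hoy15} gives the same vanishing for
$\MGL[1/c]$, which is therefore pure. If $c=1$ then
$\MGL^{2n,n}(X)\cong\Omega^n(X)$ by \cite{Lev,Hoy15}. Sums of shifts
$\Sigma^{2n,n}E$ of a pure spectrum are again pure.
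\end{ex}

\begin{notation}
Fix a pure spectrum $E$. If $p\colon W\to\Spec k$ is separated and of finite
type, we write $E^{\mathrm{BM}}_{a,b}(W):=[\Sigma^{a,b}\mathbf{1}_W,p^!E]$ and
\[ A(W):=\bigoplus_{n\in\Z}E^{\mathrm{BM}}_{2n,n}(W). \]
\end{notation}

\begin{lemma}\label{lem:BM}
The groups $A(W)$ have the following properties:
\begin{enumerate}[(1)]
\item They are covariant for proper maps and contravariant for \'etale maps,
and these two operations commute in cartesian squares.
\item For $W$ smooth there is an isomorphism $A(W)\cong\bigoplus_nE^{2n,n}(W)$,
compatible with \'etale pullback.
\item Pushforward along a finite universal homeomorphism is an isomorphism.
\item For $D\subseteq W$ closed, the sequence
$A(D)\to A(W)\to A(W\smallsetminus D)\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds for any motivic spectrum \cite[\S 2.2]{DJK}, and (2) is
purity for smooth maps followed by the Thom isomorphism. A universal
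homeomorphism $q$ of $k$-schemes induces an equivalence on $\SH[1/c]$ by
\cite[Theorem 2.1.1]{EK}. If $q$ is finite, the counit $q_!q^!\to\mathrm{id}$
is therefore invertible on objects where $c$ acts invertibly, which gives (3).

The localization sequence continues (4) with the groups
$E^{\mathrm{BM}}_{2n-1,n}(D)$, so we must see that these vanish. For $D$ smooth
this is Definition~\ref{def:pure}(c). In general we may take $D$ reduced. It
then has a dense smooth open subscheme, as $k$ is perfect, and we conclude by
the localization sequence and noetherian induction.
\end{proof}

\begin{cor}\label{cor:extend}
Let $X\in\Sm_k$, and let $G$ and $X^\circ$ be open in $X$. Every class in
$E^0(G)$ that vanishes on $G\cap X^\circ$ extends to a class in $E^0(X)$ that
vanishes on $X^\circ$. In particular, $E^0(X)\to E^0(G)$ is surjective.
\end{cor}

\begin{proof}
By Mayer--Vietoris the class glues with zero to a class on $G\cup X^\circ$.
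This extends to $X$ by parts (2) and (4) of Lemma~\ref{lem:BM}.
\end{proof}

\subsection{Zeros of vector fields}
In this subsection we replace the Hilbert schemes of framed points by
equivalent schemes that are all \'etale over a single space of vector fields.
This is what allows us to compare different degrees.

\begin{defn}
Let $U\to S$ be a smooth morphism of noetherian affine schemes. For an
$S$-scheme $X$, an $X$-point of $\Hilb^{\lci}_d(U/S)$ is a closed subscheme
$Y\subseteq U\times_SX$ that is finite syntomic of degree $d$ over $X$. If $I$
denotes its ideal, a lift to $\Hilb^{\fr}_d(U/S)$ is an isomorphism
\[ \tau\colon\Omega_{U/S}|_Y\xrightarrow{\ \sim\ }I/I^2. \]
We set $\Conf_d(U/S):=\Hilb^{\lci}_d(U/S)^{\et}$. Over this open subscheme the
differential $I/I^2\to\Omega_{U/S}|_Y$ is invertible, and its inverse defines
a map
\[ \sigma\colon\Conf_d(U/S)\longrightarrow\Hilb^{\fr}_d(U/S). \]
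\end{defn}

These schemes are smooth and quasiprojective over $S$. Indeed,
$\Hilb^{\lci}_d$ is open in the Hilbert scheme, embedded deformations of affine
local complete intersections are unobstructed, and $\Hilb^{\fr}_d$ is open in a
vector bundle over $\Hilb^{\lci}_d$; compare \cite[\S 5.1]{EHKSY}. The
cotangent complex of $Y\to X$ has class $[\Omega_{U/S}|_Y]-[I/I^2]$, so the
universal cover of $\Hilb^{\fr}_d(U/S)$ is framed. The rest of this section
proves the following:

\begin{thm}\label{thm:hilb}
Let $U\to S$ be a smooth morphism between affine schemes in $\Sm_k$, and let
$E$ be pure. Then restriction and $\sigma^*$ give isomorphisms
\[ E^{2n,n}(\Hilb^{\fr}_d(U/S))\xrightarrow{\ \sim\ }
E^{2n,n}(\Hilb^{\fr}_d(U/S)^{\et})\xrightarrow{\ \sim\ }
E^{2n,n}(\Conf_d(U/S)). \]
\end{thm}

We fix $U\to S$ and $d\geq1$. We may assume that $S$ is connected.

\begin{construction}
Let $T$ be the tangent bundle of $U/S$. Choose a finite-dimensional subspace
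$P_0\subseteq\Gamma(U,T)$ that spans $T/I^2T$ for every ideal $I$ of colength
$\leq d$ in a geometric fibre of $U\to S$. This is possible because the length
of $\OO/I^2$ is bounded by some $\ell$: multiply module generators of
$\Gamma(U,T)$ by all monomials of degree $<\ell$ in algebra generators of
$\OO(U)$. Viewing $P_0$ as an affine space, put $P:=S\times P_0$, and let
\[ Z\subseteq U\times_SP \]
be the zero scheme of the tautological vector field $\phi$.

Let $0\leq e\leq d$. Over $\Hilb^{\fr}_e(U/S)$, the sheaf $T/I^2T$ pushes
forward to a vector bundle, which is a quotient of $P_0\otimes\OO$. It has the
section $\tau\in IT/I^2T$. We let $H_e$ be the scheme of triples
$(Y,\tau,\phi)$ with $\phi\equiv\tau$ modulo $I^2T$. Thus
$H_e\to\Hilb^{\fr}_e(U/S)$ is a torsor under a vector bundle.
\end{construction}

\begin{lemma}\label{lem:H}
A lift of a map $X\to P$ to $H_e$ is the same as an open and closed subscheme
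$Y\subseteq Z\times_PX$ that is finite of degree $e$ over $X$. The map
$H_e\to P$ is \'etale, and $H_e^{\et}$ is dense in $H_e$.
\end{lemma}

\begin{proof}
The ideal $J$ of $Z\times_PX$ is the image of $\phi\colon\Omega_{U/S}\to\OO$.
If $\phi\equiv\tau$, then $J\subseteq I$ and $J+I^2=I$. So $I/J$ is a finitely
generated idempotent ideal, and $Y$ is open and closed in $Z\times_PX$.
Conversely, suppose $Y$ is open and closed in $Z\times_PX$ and finite over $X$.
Locally it is cut out of a smooth $X$-scheme by as many equations as the
relative dimension. Hence it is syntomic over $X$, and $\phi$ induces an
isomorphism $\tau$.

Open and closed subschemes extend uniquely along nilpotent thickenings, and
they remain finite. So $H_e\to P$ is formally \'etale, and thus \'etale.

The scheme $Z$ is a vector bundle over $U$ of pure dimension $\dim P$. Since
$P_0$ spans the $1$-jets at each point, the degenerate zeros form a nowhere
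dense closed subset of $Z$. Its image is then nowhere dense in $P$, and so is
the preimage of this image in $H_e$.
\end{proof}

\begin{notation}
For $0\leq j\leq d$, let $Z^j$ be the $j$-fold fibre power of $Z$ over $P$, and
let
\[ Z_j\subseteq\Sym^j(U/S)\times_SP \]
be its image, a closed subset that we give the reduced structure. The map
$Z^j\to Z_j$ is finite and surjective on underlying reduced schemes. A
geometric point of $Z_j$ is a pair $(z,\phi)$, where $z$ is an effective
zero-cycle of degree $j$ and $\phi$ vanishes at each point of the support
$|z|$. Let $Z_j^\circ$ be the open subscheme where $|z|$ has $j$ points, and let
$C_j$ be its reduced closure in $Z_j$.
\end{notation}

By the choice of $P_0$, the scheme $Z_j^\circ$ is a vector bundle over
$\Conf_j(U/S)$. It contains $H_j^{\et}$ as the open subscheme where the zeros
of $\phi$ along $z$ are nondegenerate. The next lemma is the step of the proof
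that uses the framing.

\begin{lemma}\label{lem:section}
The pullback maps $A(\Conf_j(U/S))\to A(Z_j^\circ)\to A(H_j^{\et})$ are
isomorphisms.
\end{lemma}

\begin{proof}
We identify these groups with cohomology. The first map is an isomorphism by
homotopy invariance, and the second is surjective by Lemma~\ref{lem:BM}(4).
The composite is injective, because $H_j^{\et}$ is a torsor under a vector
bundle over $\Hilb^{\fr}_j(U/S)^{\et}$, and the latter has the section $\sigma$
over $\Conf_j(U/S)$.
\end{proof}

\subsection{Summation over supports}
We now turn a class on $Z_j$ into a class on every $H_e$, by summing it over
the cycles supported in $Y$. We then show that the classes obtained in this
way are determined by their values on \'etale subschemes.

\begin{construction}\label{con:Gamma}
For a finite morphism $W\to Z_j$ and $0\leq e\leq d$, let
\[ W[e]\subseteq W\times_PH_e \]
be the locus where $|z|\subseteq Y$. For $W=Z_j$, the preimage of this locus in
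$Z^j\times_PH_e$ is the fibre power $Y^j$ of the universal subscheme, which is
open, closed, and finite over $H_e$. It follows that $W[e]$ is open and closed
in $W\times_PH_e$, and finite over $H_e$. It is \'etale over $W$ by
Lemma~\ref{lem:H}. Pulling back and pushing forward gives
\[ \Gamma_e\colon A(W)\longrightarrow A(W[e])\longrightarrow A(H_e). \]
We write $\Gamma\colon A(W)\to\prod_{e=0}^dA(H_e)$ for the map with these
components.
\end{construction}

\begin{remark}\label{rmk:Gamma}
By Lemma~\ref{lem:BM}(1), $\Gamma$ is compatible with pushforward along finite
maps $W'\to W$ over $Z_j$. Moreover, $W[e]$ depends only on the map $W\to P$
and on the supports $|z|$. So two finite maps $W\to Z_j$ and $W\to Z_i$ over
$P$ define the same $\Gamma$ if they give the same support at every geometric
point of $W$.
\end{remark}

\begin{lemma}\label{lem:triangular}
There is an open immersion $H_j\to C_j$ that extends the inclusion
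$H_j^{\et}\subseteq Z_j^\circ$. On $A(C_j)$ we have $\Gamma_e=0$ for $e<j$,
and $\Gamma_j$ is restriction along this open immersion.
\end{lemma}

\begin{proof}
Since $C_j[e]$ is \'etale over $C_j$, it is reduced, and the preimage $D$ of
$Z_j^\circ$ is dense in it. A geometric point of $D$ includes $j$ distinct
points of a scheme $Y$ of degree $e$. So $D$, and hence $C_j[e]$, is empty for
$e<j$.

For $e=j$, the scheme $Y$ must be \'etale and equal to $z$. The map
$D\to Z_j^\circ$ is then \'etale and injective on geometric points, with image
$H_j^{\et}$. Hence the diagonal map $H_j^{\et}\to D$ is an isomorphism. The
finite map $C_j[j]\to H_j$ therefore identifies a dense open subscheme of its
source with a dense open subscheme of its target. As the source is reduced and
the target is smooth, it is an isomorphism.

We obtain an \'etale map $H_j\cong C_j[j]\to C_j$, and $\Gamma_j$ is pullback
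along it. In $H_j\times_{C_j}H_j$, the complement of the diagonal is open,
hence \'etale over $C_j$, and its image misses the dense subset $Z_j^\circ$.
So this complement is empty. Our map is thus an \'etale monomorphism, that is,
an open immersion.
\end{proof}

\begin{notation}
Let $W_{j,i}\subseteq Z_j$ be the reduced closed subscheme where $|z|$ has at
most $i$ points, and put
\[ G_i:=\sum_{l\leq i}\Gamma(A(C_l))\ \subseteq\ \prod_{e=0}^dA(H_e). \]
\end{notation}

\begin{propn}\label{propn:support}
We have $\Gamma(A(W_{j,i}))\subseteq G_i$ for all $0\leq i\leq j\leq d$.
\end{propn}

\begin{proof}
We use induction on $i$, for all $j$ at once. For $i=0$ the scheme $W_{j,0}$ is
$C_0$ if $j=0$, and is empty otherwise.

Let $i\geq1$, and first take $j=i$. We have $W_{i,i}=Z_i$, and the complement
of $W_{i,i-1}$ is $Z_i^\circ$. By Lemma~\ref{lem:BM}(4), the map
$A(C_i)\oplus A(W_{i,i-1})\to A(Z_i)$ is surjective. Hence
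$\Gamma(A(Z_i))\subseteq G_i$.

For general $j$, each surjection $s\colon\{1,\dots,j\}\to\{1,\dots,i\}$ defines
a map
\[ Z^i_{\mathrm{red}}\longrightarrow Z_j\times_PZ_i,\qquad
(y_1,\dots,y_i)\longmapsto\Bigl(\sum_{a=1}^j y_{s(a)},\ \sum_{b=1}^i y_b\Bigr), \]
and both of its components are finite. Let $W'$ be the union of the images of
these maps, with the reduced structure. It is finite over $W_{j,i}$ and over
$Z_i$, and at each of its points the two cycles have the same support. By
Remark~\ref{rmk:Gamma}, the classes on $W_{j,i}$ that are pushed forward from
$W'$ are therefore sent by $\Gamma$ into $\Gamma(A(Z_i))\subseteq G_i$.

Over a geometric point of $W_{j,i}\smallsetminus W_{j,i-1}$ there is exactly
one point of $W'$, since the second cycle must be the reduced cycle on the
support of the first. So $W'\to W_{j,i}$ is a universal homeomorphism over this
open subset. By parts (1), (3) and (4) of Lemma~\ref{lem:BM}, the map
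\[ A(W')\oplus A(W_{j,i-1})\longrightarrow A(W_{j,i}) \]
is surjective, which completes the induction.
\end{proof}

\begin{propn}\label{propn:detect}
The restriction map $G_d\to\prod_{e=0}^dA(H_e^{\et})$ is injective.
\end{propn}

\begin{proof}
Let $u=\sum_{l=0}^d\Gamma(\gamma_l)$ with $\gamma_l\in A(C_l)$. If $l\geq1$ and
$\gamma_l$ vanishes on $Z_l^\circ$, then it comes from $C_l\cap W_{l,l-1}$, so
$\Gamma(\gamma_l)\in G_{l-1}$ by Proposition~\ref{propn:support}. In that case
we can replace $\gamma_l$ by zero and change only
$\gamma_0,\dots,\gamma_{l-1}$. We do this for $l=d,d-1,\dots,1$ in turn. As
$Z_0^\circ=C_0$, we may then assume that each $\gamma_l$ is either zero or has
nonzero restriction to $Z_l^\circ$.

Suppose $u\neq0$, and let $l$ be minimal with $\gamma_l\neq0$. By
Lemma~\ref{lem:triangular}, the terms with larger index do not contribute to
the $l$th component of $u$, and this component is $\gamma_l|_{H_l}$. Its
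restriction to $H_l^{\et}$ is nonzero by Lemma~\ref{lem:section}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilb}]
By homotopy invariance and Lemma~\ref{lem:section}, it suffices to show that
the surjection $A(H_d)\to A(H_d^{\et})$ is injective. Let $\alpha$ be in its
kernel, and extend $\alpha$ along the open immersion $H_d\to C_d$ to a class
$\gamma\in A(C_d)$. Lemma~\ref{lem:triangular} gives
\[ \Gamma(\gamma)=(0,\dots,0,\alpha). \]
This element of $G_d$ vanishes on every $H_e^{\et}$, so $\alpha=0$ by
Proposition~\ref{propn:detect}.
\end{proof}

\begin{remark}
The restriction to the degrees $(2n,n)$ is needed already for $d=1$, since
$\Hilb^{\fr}_1(\A^m)=\A^m\times\mathrm{GL}_m$.
\end{remark}

\section{From \'etale to framed covers}

\subsection{Characteristic classes}
Our aim in this subsection is to remove the ambient scheme $U$ from
Theorem~\ref{thm:hilb}. We fix a pure spectrum $E$, an affine scheme
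$S\in\Sm_k$, and a smooth morphism $B\to S$ in $\Sm_k$.

\begin{defn}
A \emph{cover labelled in $B$} consists of a morphism $X\to S$ in $\Sm_k$, a
finite syntomic morphism $Y\to X$, and an $S$-morphism $Y\to B$. A
\emph{characteristic class} of framed covers labelled in $B$ assigns an element
$\kappa(Y/X)\in E^0(X)$ to each labelled framed cover, compatibly with
isomorphisms and with base change in $X$. Characteristic classes of \'etale
covers are defined in the same way.
\end{defn}

\begin{thm}\label{thm:char}
Every characteristic class of \'etale covers labelled in $B$ extends uniquely
to a characteristic class of framed covers labelled in $B$.
\end{thm}

We need two lemmas. The first holds over any noetherian affine base $S$.

\begin{lemma}\label{lem:stabilize}
Let $U\to S$ be smooth with $U$ affine, let $X$ be an affine $S$-scheme, and
let $Y\subseteq U\times_SX$ be a closed subscheme that is a framed cover of $X$
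of degree $d$. For $n$ large, the point of $\Hilb^{\lci}_d(U\times\A^n/S)$
given by $Y\times\{0\}$ lifts to $\Hilb^{\fr}_d(U\times\A^n/S)$.
\end{lemma}

\begin{proof}
The bundles $\Omega_{U/S}|_Y$ and $I/I^2$ have the same class in $K_0(Y)$. As
$Y$ is affine, they are stably isomorphic. Passing to $U\times\A^n$ adds a
trivial summand of rank $n$ to each.
\end{proof}

A map $U'\to U$ of smooth affine $S$-schemes defines a morphism to
$\Hilb^{\lci}_d(U/S)$ on an open subscheme of $\Hilb^{\lci}_d(U'/S)$, namely
the one where the universal subscheme embeds in $U$. We call this morphism the
\emph{projection}. It is compatible with the universal covers.

\begin{lemma}\label{lem:vanish}
Let $G\subseteq\Hilb^{\lci}_d(U/S)$ be open, and let $\alpha\in E^0(G)$ vanish
on $G^{\et}$. If $X\in\Sm_k$ is affine and $g\colon X\to G$ classifies a framed
cover, then $g^*\alpha=0$.
\end{lemma}

\begin{proof}
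By Lemma~\ref{lem:stabilize}, after pulling $\alpha$ back along the projection
for $U\times\A^n\to U$ we may assume that $g$ lifts to $\Hilb^{\fr}_d(U/S)$. By
Corollary~\ref{cor:extend} we may assume that $G=\Hilb^{\lci}_d(U/S)$. The
pullback of $\alpha$ to $\Hilb^{\fr}_d(U/S)$ vanishes on the \'etale locus, so
it is zero by Theorem~\ref{thm:hilb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
It is enough to treat covers of a constant degree $d$. It is also enough to
treat affine $X$. Indeed, for general $X$ the value of a class must be the
element that pulls back to its value on a Jouanolou device. This element has
the correct pullback to every affine $X'\to X$, because such a map lifts to the
device, and so it is natural in $X$.

Let $X$ be affine. A \emph{presentation} of a labelled cover $Y\to X$ is a
smooth map $U\to B$ with $U$ affine, together with a lift $Y\to U$ of the label
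such that $Y\to U\times_SX$ is a closed immersion. Presentations exist: take
$U=\tilde B\times\A^n$, where $\tilde B$ is a Jouanolou device.

If the cover is framed, Lemma~\ref{lem:stabilize} shows that it is pulled back,
with its label, from the universal cover of some $\Hilb^{\fr}_d(U/S)$. By
Theorem~\ref{thm:hilb}, the value of a characteristic class on this universal
cover is determined by its value on the \'etale locus. This proves uniqueness.

Now let $\kappa$ be a characteristic class of \'etale covers. For each
$U\to B$ as above, use Corollary~\ref{cor:extend} to extend the value of
$\kappa$ on $\Conf_d(U/S)$ to a class $\kappa_U$ on $\Hilb^{\lci}_d(U/S)$. If a
presentation of a framed cover has classifying map
$g\colon X\to\Hilb^{\lci}_d(U/S)$, we set
\[ \kappa(Y/X):=g^*\kappa_U. \]
We must check that this does not depend on the presentation. Given
presentations $U_1$ and $U_2$, the scheme $U=U_1\times_BU_2$ is affine, since
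$B$ is separated, and it gives a third presentation. Let $q$ be the projection
for $U\to U_1$, defined on the open subscheme $G$. The class
$\kappa_U|_G-q^*\kappa_{U_1}$ vanishes on $G^{\et}$ by naturality of $\kappa$.
By Lemma~\ref{lem:vanish} it pulls back to zero on $X$. So $U$ and $U_1$ give
the same value, and likewise $U$ and $U_2$.

Presentations pull back along maps of affine schemes, so the definition is
natural in $X$. On \'etale covers it gives back $\kappa$.
\end{proof}

\begin{cor}
Let $k$ have characteristic zero. For $X\in\Sm_k$, a framed cover
$f\colon Y\to X$ of degree $d$ determines a natural map of $\lambda$-rings
$R(\Sigma_d)\to K_0(X)$. It takes the permutation representation to
$[f_*\OO_Y]$, and for \'etale $f$ it takes a representation to the associated
vector bundle.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:char} with $B=S=\Spec k$ and $E=\KGL$. Each element of
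$R(\Sigma_d)$ is a characteristic class of \'etale covers of degree $d$, and so
extends. Each remaining assertion is an equality between two characteristic
classes of framed covers that agree on \'etale ones.
\end{proof}

\begin{warning}
Uniqueness can fail if $c$ is not inverted. In characteristic $2$, an \'etale
double cover has $[f_*\OO_Y]=2$, because $f_*\OO_Y$ is an extension of $\OO_X$
by itself. A $\mu_2$-torsor has $[f_*\OO_Y]=1+[L]$, where $L$ can be any line
bundle of order two.
\end{warning}

\subsection{Functors out of spans}
To prove Theorem~\ref{thm:introspan} we need the uniqueness statement of
Theorem~\ref{thm:char} for two covers in succession. The same statement will
give the distributivity law.

Fix $B\in\Sm_k$. By a \emph{pair} we mean two composable morphisms in
$\hSpan_{\fr}$,
\[ \beta=(B\leftarrow Y'\to B'),\qquad\alpha=(B'\leftarrow Y\to X). \]
A \emph{characteristic class of pairs} assigns an element
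$\kappa(\alpha,\beta)\in E^0(X)$ to each pair, subject to two conditions:
\begin{itemize}
\item it is compatible with base change in $X$,
\item if $Y\to B'$ factors through a map $B''\to B'$ in $\Sm_k$, then its value
is unchanged when $B'$ is replaced by $B''$ and $\beta$ by its base change.
\end{itemize}

\begin{propn}\label{propn:pairs}
A characteristic class of pairs is determined by its values on the pairs in
which both covers are \'etale.
\end{propn}

\begin{proof}
First suppose that $Y\to X$ is \'etale. By the first condition we may assume
that $X$ is affine. Since $Y$ is smooth, by the second we may assume that
$B'=Y$. Take $S=X$, and consider a framed cover $Z\to X'$ labelled in the
smooth $S$-scheme $Y\times B$. As $Y\times_SX'\to X'$ is an \'etale cover, the
map $Z\to Y\times_SX'$ is finite syntomic and has the same cotangent complex as
$Z\to X'$. So we have a pair
\[ (B\leftarrow Z\to Y\times_SX'),\qquad
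(Y\times_SX'\xleftarrow{\ =\ }Y\times_SX'\to X'). \]
Evaluating $\kappa$ on it gives a characteristic class of framed covers
labelled in $Y\times B$. By Theorem~\ref{thm:char} this class is determined by
the case where $Z\to X'$ is \'etale. Our original pair is the case $X'=X$ and
$Z=Y'$.

In general, fix $\beta$. Then $\alpha\mapsto\kappa(\alpha,\beta)$ is a
characteristic class of framed covers labelled in $B'$, over $S=\Spec k$. By
Theorem~\ref{thm:char} it is determined by the case just treated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introspan}]
For $x\in F(B)$, the assignment $\alpha\mapsto F(\alpha)(x)$ is a
characteristic class of \'etale covers labelled in $B$. Any extension of $F$
extends this class to framed covers. So there is at most one extension of $F$,
and we define $F(\alpha)(x)$ for all $\alpha$ by Theorem~\ref{thm:char}.

This definition respects composition with a morphism of $\Sm_k^{\mathrm{op}}$
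on either side. On the side of $X$ this is the naturality of a characteristic
class, and on the side of $B$ it follows from uniqueness. Consequently
\[ F(\alpha\circ\beta)(x)\qquad\text{and}\qquad F(\alpha)(F(\beta)(x)) \]
are both characteristic classes of pairs. They agree when both covers are
\'etale, so they agree always by Proposition~\ref{propn:pairs}. Thus the
extension is a functor.

Finally, let $\theta\colon F\to F'$ be a natural transformation on
$\hSpan_{\fet}$. The characteristic classes
$\alpha\mapsto\theta(F(\alpha)(x))$ and $\alpha\mapsto F'(\alpha)(\theta x)$
agree on \'etale covers, and hence on framed ones.
\end{proof}

\subsection{Framed Tambara functors}
Suppose now that $E$ is both pure and normed. This is the case for $\KGL[1/c]$
and for $\bigoplus_n\Sigma^{2n,n}\MGL[1/c]$, by \cite[\S\S 12, 15, 16]{BH}.

By \cite[\S 7.2]{BH}, the presheaf of rings $E^0$ is a Tambara functor. That
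is, it has additive transfers $f_\oplus$ and norms $f_\otimes$, each of which
makes it a functor on $\hSpan_{\fet}$, and for \'etale covers
$Z\xrightarrow{g}Y\xrightarrow{f}X$ these satisfy
\begin{equation}\label{eq:dist}
f_\otimes g_\oplus=h_\oplus\tilde f_\otimes\epsilon^*.
\end{equation}
Here $h\colon R_fZ\to X$ is the Weil restriction, and $\tilde f$ and $\epsilon$
are the canonical maps from $R_fZ\times_XY$ to $R_fZ$ and to $Z$; this is the
distributivity diagram of \cite{EH}. If $f$ has degree $d$ and $g$ is the fold
map, then \eqref{eq:dist} reads
\begin{equation}\label{eq:sum}
f_\otimes(x+y)=\sum_{i=0}^dN^i_f(x,y).
\end{equation}
The term $N^i_f(x,y)$ is a transfer from the scheme of $i$-element subsets of
the fibres of $f$, applied to the product of the norm of $x$ along the subset
and the norm of $y$ along its complement.

\begin{cor}\label{cor:tambara}
Let $E$ be a pure normed spectrum. Its additive transfers and its norms extend
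uniquely to functors $\alpha\mapsto\alpha_\oplus$ and
$\alpha\mapsto\alpha_\otimes$ on $\hSpan_{\fr}$. They have the following
properties:
\begin{enumerate}[(1)]
\item The maps $\alpha_\oplus$ are additive, and the maps $\alpha_\otimes$
preserve products and the unit.
\item For covers of degree $d$, each term of \eqref{eq:sum} has a unique
natural extension to framed covers, and \eqref{eq:sum} continues to hold. The
map $\alpha_\otimes$ is polynomial of degree $\leq d$.
\item For $x\in E^0(B)$, the assignment
$(\alpha,\beta)\mapsto\alpha_\otimes\beta_\oplus(x)$ is the unique
characteristic class of pairs that is given by the right-hand side of
\eqref{eq:dist} when both covers are \'etale.
\item Both functors are natural for maps of pure normed spectra.
\end{enumerate}
\end{cor}

\begin{proof}
The extensions and (4) are given by Theorem~\ref{thm:introspan}, and (3) by
Proposition~\ref{propn:pairs}. The terms in (2) extend by
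Theorem~\ref{thm:char}. Everything else in (1) and (2) is an identity between
characteristic classes, so it can be checked on \'etale covers. For
polynomiality, apply \eqref{eq:dist} to a fold map. This expands the norm of a
sum into terms that each involve at most $d$ of the summands, and every such
term cancels in the alternating sum.
\end{proof}

\begin{remark}
If $f$ is ramified, the map $h$ in \eqref{eq:dist} is usually not finite, as we
will see in Proposition~\ref{propn:SH}. The right-hand side of \eqref{eq:dist}
then has no direct meaning, and this is why the distributivity law takes the
form (3).
\end{remark}

\section{Norms in algebraic $K$-theory}

\subsection{Symmetric powers and tensor induction}
In this subsection we identify \eqref{eq:norm} with the norm given by
Theorem~\ref{thm:introspan} in characteristic zero. On the schemes that occur
below, $K_0$ can be computed with vector bundles.

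If $f\colon Y\to X$ is an \'etale cover and $V$ is a vector bundle on $Y$, the
\emph{tensor induction} $f_\otimes V$ is obtained by descending the tensor
product over the fibres of $f$. A polynomial map from a commutative monoid to
an abelian group extends uniquely to a polynomial map on the group completion.
For affine $X$, applying this to tensor induction gives the norm
$f_\otimes\colon K_0(Y)\to K_0(X)$ of \cite{Jou}. These norms make $K_0$ a
functor on $\hSpan_{\fet}$; see also \cite[\S 4.3]{EH}.

\begin{lemma}\label{lem:etale}
Let $f\colon Y\to X$ be an \'etale cover of degree $d$ with $X$ affine, and let
$x\in K_0(Y)$. Then $\Exp(f_*\Log(1+tx))$ is a polynomial of degree $\leq d$ in
$t$, and $N_f(x)=f_\otimes(x)$.
\end{lemma}

\begin{proof}
Tensor induction also makes sense for non-negatively graded bundles of finite
rank in each degree, using the symmetry without signs. It is compatible with
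discarding the degrees above $n$, and on isomorphism classes it is
multiplicative and polynomial. It therefore extends to a polynomial map on the
group completion $K_0(Y)[t]/t^{n+1}$. This extension is again multiplicative,
by uniqueness applied in each variable. In the limit we get a homomorphism
\[ f_\otimes\colon1+tK_0(Y)[[t]]\longrightarrow1+tK_0(X)[[t]]. \]
The symmetric algebra takes direct sums to tensor products, so \'etale descent
gives $f_\otimes\Sym(V)\cong\Sym(f_*V)$ for a bundle $V$ placed in any degree
$m\geq1$. The elements $[V]t^m$ generate $tK_0(Y)[t]/t^{n+1}$, so
$f_\otimes\circ\Exp=\Exp\circ f_*$.

The series in the statement is thus $f_\otimes(1+tx)$, and its coefficients are
polynomial functions of $x$. If $x=[V]$, then $f_\otimes(\OO_Y\oplus Vt)$
vanishes above degree $d$ and is $f_\otimes V$ in degree $d$. The general case
follows by uniqueness of polynomial extensions.
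\end{proof}

\begin{propn}\label{propn:Q}
Let $k=\Q$. The extension to $\hSpan_{\fr}$ of the norms on $K_0$ takes a span
$B\xleftarrow{b}Y\xrightarrow{f}X$ to $N_f\circ b^*$. Moreover, the identities
in parts \textup{(i)}, \textup{(ii)} and \textup{(iv)} of
Theorem~\ref{thm:introK} hold in $K_0(X)$ for all classes and line bundles
pulled back from $B$.
\end{propn}

\begin{proof}
For $x\in K_0(B)$, each coefficient of $\Exp(f_*\Log(1+t\,b^*x))$ is a
characteristic class of framed covers labelled in $B$. So is
$[\mathrm{Nm}_fb^*L]$ for a line bundle $L$ on $B$. By Theorem~\ref{thm:char}
it suffices to check each assertion for \'etale covers, and by passing to a
Jouanolou device we may assume that $X$ is affine. Then they follow from
Lemma~\ref{lem:etale}, together with the fact that the tensor induction of a
line bundle is its norm.
\end{proof}

\subsection{Specialization}
Formula \eqref{eq:norm} makes sense over $\Z$, and the Hilbert schemes of
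framed points are smooth over $\Z$. This lets us pass to singular rings and to
positive characteristic in one step.

\begin{lemma}\label{lem:special}
Let $H$ be smooth and quasiprojective over $\Z$. If $u\in K_0(H)$ vanishes on
$H_\Q$, then it vanishes on $H_{\mathbb{F}_p}$ for every prime $p$.
\end{lemma}

\begin{proof}
By the localization sequence, $u$ is a finite sum of classes $i_{\ell*}v_\ell$,
where $i_\ell$ is the inclusion of the fibre over a prime $\ell$. We have
$i_p^*i_{\ell*}=0$ for $\ell\neq p$. We also have $i_p^*i_{p*}=0$, since the
fibre over $p$ is a divisor with trivial normal bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introK}]
We treat the four parts together, taking $g=\mathrm{id}_Y$ except in (iii).
Each part asserts the vanishing of certain elements of $K_0(X)$. These are
built, compatibly with base change, from the covers $Z\to Y\to X$ and finitely
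many vector bundles on $Z$. We first make all these data descend to a scheme
that is smooth over $\Z$.

As $Z$ is affine, the bundles are pulled back along a map $Z\to B$, where $B$
is a product of schemes of idempotent matrices. (For a line bundle we use
matrices of rank one.) The scheme $B$ is smooth and affine over $\Z$. By
Lemma~\ref{lem:stabilize}, the cover $Z\to Y$ and its map to $B$ are pulled
back along a map from $Y$ to a finite disjoint union of schemes
$\Hilb^{\fr}_e(B\times\A^n/\Z)$. Lift this map to a Jouanolou device $B'$ of
the target. By the same lemma, the cover $Y\to X$ and its map to $B'$ are
pulled back along a map
\[ X\longrightarrow H:=\Hilb^{\fr}_d(B'\times\A^{n'}/\Z). \]

We now have framed spans from $B$ to $B'$ and from $B'$ to $H$. Each element
that we wish to show is zero is the pullback of the corresponding element
$u\in K_0(H)$. This $u$ vanishes on $H_\Q$ by Proposition~\ref{propn:Q}; for
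(iii), this is the statement that the extension is a functor. By
Lemma~\ref{lem:special} it also vanishes on every $H_{\mathbb{F}_p}$. Since $X$
lies over a field, $X\to H$ factors through one of these fibres.
\end{proof}

\begin{ex}
For $d=2$, formula \eqref{eq:norm} says that
\[ N_f(x)=\Sym^2(f_*x)-f_*\Sym^2(x). \]
If $[f_*\OO_Y]=1+[L]$ with $L=\det f_*\OO_Y$, then $N_f(1)=[L]^2$. So even the
identity $N_f(1)=1$ puts a condition on the cover.
\end{ex}

\section{Obstructions to ramified norms}

\subsection{Norm functors}
In this section we prove Theorem~\ref{thm:intronogo}. Part (i) is a special
case of the following:

\begin{propn}\label{propn:SH}
Let $X\in\Sm_k$ be connected, and let $f\colon Y\to X$ be finite locally free.
Suppose that a symmetric monoidal functor $\SH(Y)\to\SH(X)$ takes
$\Sigma^\infty_+(Y\amalg Y)$ to $\Sigma^\infty_+R_f(Y\amalg Y)$. Then all
geometric fibres of $f$ have the same number of points.
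\end{propn}

\begin{proof}
The object $\Sigma^\infty_+(Y\amalg Y)$ is dualizable, and hence so is
$\Sigma^\infty_+R_f(Y\amalg Y)$. The Euler characteristic of the latter has an
image in $\KGL^0(X)=K_0(X)$, whose rank is constant on $X$. If a geometric
fibre of $f$ has $n$ points, the corresponding fibre of the \'etale $X$-scheme
$R_f(Y\amalg Y)$ has $2^n$ points. So this rank is $2^n$.
\end{proof}

\subsection{Framings and orientations}
The other two parts use \'etale double covers. For these, \eqref{eq:sum} with
$(x,y)=(1,-1)$ and $(x,y)=(1,1)$ gives, in any normed spectrum,
\begin{equation}\label{eq:double}
f_\otimes(-1)=f_\oplus(1)-1,\qquad f_\otimes(2)=f_\oplus(1)+2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:intronogo}\textup{(ii)}]
Let $Y$ and $X$ be the total spaces of $\OO(1)$ and $\OO(2)$ over
$\mathbb{P}^1$, and let $f\colon Y\to X$ be the squaring map. It is finite
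syntomic, and it is \'etale over the complement $X^\circ$ of the zero section.

A multiplicative norm along $f$ would take $-1$ to a class $v\in K_0(X)$ with
$v^2=1$. Since $K_0(X)\cong\Z[\varepsilon]/\varepsilon^2$, this forces
$v=\pm1$. On the other hand, \eqref{eq:double} shows that $v$ restricts on
$X^\circ$ to
\[ [f_*\OO_Y]-1=[\OO(-1)]. \]
The determinant of this class is the nontrivial element of
$\mathrm{Pic}(X^\circ)\cong\Z/2$, which is a contradiction.

For $\MGL^{2*,*}$, apply the same argument to the image of the norm of $-1$
under the ring map $\MGL^{2*,*}\to K_0$. This map commutes with additive
transfers.
\end{proof}

In part (iii) an extension means a presheaf of sets on the homotopy category of
the tangentially framed correspondences of \cite{EHKSY}, in which an \'etale
cover is given its canonical framing. We use only the framings of the following
kind. If $Y\subseteq\A^1\times X$ is a divisor that is finite flat over $X$,
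then a generator of its conormal bundle determines a framing. For \'etale $Y$,
the generator with differential $dt$ gives the canonical one. The homotopy in
the proof is one of the homotopies of rational functions studied by Cazanave
\cite{Caz}.

\begin{proof}[Proof of Theorem~\ref{thm:intronogo}\textup{(iii)}]
Suppose that an extension exists. Let $X=\Spec k[a^{\pm1},(a+1)^{-1}]$, and
consider the double cover
\[ t^2-st-a=0 \]
of $X\times\A^1$, where $s$ is the coordinate on $\A^1$. The function $t$ is a
unit on this cover, so we can frame it by $(t^2-st-a)/2t$.

At $s=0$ we get the \'etale cover $f$ given by $t^2=a$, with its canonical
framing. At $s=a-1$ the equation becomes $(t-a)(t+1)=0$, and we get two
disjoint copies of $X$, each framed by a unit. By homotopy invariance and
\eqref{eq:double} we obtain
\[ f_\oplus(1)+2=f_\otimes(2)=x_1x_2\quad\text{in }\mathbf{1}^0(X), \]
where $x_i$ is the norm of $2$ along the $i$th copy. Each $x_i$ is pulled back
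from the class on $\mathbb{G}_m$ that is defined in the same way by the
universal unit. That class restricts to $2$ at $1\in\mathbb{G}_m$, so each
$x_i$ has rank $2$.

Now pass to the generic point of $X$. There $\mathbf{1}^0$ is the
Grothendieck--Witt ring of $k(a)$ by \cite{Mor}, and $f_\oplus(1)$ is the trace
form $\langle2\rangle+\langle2a\rangle$ by \cite[Theorem 1.9]{Hoy14}. The class
$f_\oplus(1)+2$ thus has determinant $a$ modulo squares. A product of two
classes of even rank has trivial determinant, and $a$ is not a square, so this
is a contradiction.
\end{proof}

\end{document}
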